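\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\Adm}{\mathcal{A}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\title[Hecke algebras of signature $(2,n)$]{Finite dimensional quotients of Hecke algebras of signature $(2,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $W$ be an arithmetic subgroup of $\operatorname{O}(2,n)$, $n\geqslant 4$, that contains reflections.
Its Hecke algebra $\He_q(W)$ deforms a group algebra with irreducible representations of arbitrarily
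large finite dimension. We prove that $\He_q(W)$ nevertheless has a maximal finite dimensional quotient
whenever $q$ is not a root of unity. This quotient is semisimple and does not depend on $q$. Its simple
modules correspond to the irreducible characters that satisfy one explicit quadratic equation.
The proof is based on non-abelian Hodge theory and on character rigidity for higher rank lattices.
\end{abstract}
\maketitle

\section{Introduction}
Brou\'e, Malle and Rouquier \cite{BMR} attached a Hecke algebra to every finite complex reflection group $W$.
Losev \cite{Losev} proved that each complex specialization of this algebra has a maximal finite dimensional
quotient, of dimension $|W|$. For finite groups the basic conjectures have since been settled, see
\cite{E2} for freeness in characteristic $0$ and \cite{CCPP} for the symmetrizing trace.

As Etingof \cite{E1} observed, the definition makes sense for any discrete group acting properly on a complex
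manifold. For an infinite group one expects an infinite dimensional algebra, and the question about finite
dimensional quotients is no longer a substitute for freeness. The only irreducible bounded symmetric domains
of rank greater than $1$ that admit reflections are those of type IV. In this paper we answer the question
for the orthogonal modular groups acting on these domains.

Let $L$ be an integral lattice of signature $(2,n)$, where $n\geqslant 4$. Let $\Omega$ be one of the two
components of $\{z\in L_\C\mid (z,z)=0,\ (z,\bar z)>0\}$ and set $\D:=\Omega/\C^\times$. From now on $W$ is a
subgroup of finite index in the stabilizer of $\Omega$ in $\operatorname{O}(L)$. Let $S\subset W$ be the set of
reflections in vectors of negative norm, and let $\D_s\subset\D$ be the mirror of $s\in S$. The braid group is
$B:=\pi_1(\Omega^{reg}/W)$, where $\Omega^{reg}$ consists of the points with trivial stabilizer. Each $s\in S$
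gives a conjugacy class of half-turns $T_s\in B$ around its mirror. Fix a conjugation invariant function
$c:S\rightarrow\Z$ that is not identically zero. For $q\in\C^\times$, the Hecke algebra $\He_q=\He_q(W)$ is the
quotient of $\C B$ by the relations
$$(T_s-q^{c_s})(T_s+q^{-c_s})=0.$$
Among the groups $B$ are the orbifold fundamental groups of the moduli spaces of polarized K3 surfaces with a
nonzero holomorphic $2$-form.

We have $\He_1=\C\Wt$, where $\Wt$ consists of all lifts of elements of $W$ to the universal cover of $\Omega$.
This is a central extension of $W$ by $\pi_1(\Omega)=\Z$. The image of $T_s$ in $\Wt$ is an involution, which
we again denote by $s$. Since $W$ is infinite and residually finite, $\He_1$ has no maximal finite dimensional
quotient. Etingof's flatness theorem \cite{E1} shows that $\He_q$ is infinite dimensional for
transcendental $q$.

To state the result we need some volumes. Let $\lambda$ be the tautological line bundle on $\D$, so that modular
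forms are invariant sections of its powers. Suppose that $Z\subset W$ is an arithmetic group acting on a
subdomain $\D'\subset\D$. The volume of $\D'/Z$ is the degree, with respect to $\lambda$, of the Baily-Borel
compactification of $\D'/Z'$, divided by $[Z:Z']$. Here $Z'\subset Z$ is any neat subgroup of finite index. Let
$v$, $v(s)$, $v(s,t)$ be the volumes of $\D/W$, $\D_s/Z_W(s)$, $(\D_s\cap\D_t)/Z_W(s,t)$. We call an irreducible
finite dimensional representation of $\Wt$ {\it admissible} if its character $\chi$ satisfies
\begin{equation}\label{eq:adm}
\sum_{(s,t)}c_sc_t\,v(s,t)\chi(st)-\chi(1)\sum_s c_s^2\,v(s)
=\frac{1}{v\,\chi(1)}\Big(\sum_s c_s\,v(s)\chi(s)\Big)^2.
\end{equation}
Here $s$ runs over the conjugacy classes in $S$, and $(s,t)$ runs over the conjugacy classes of ordered pairs of
distinct reflections whose mirrors meet. All sums are finite. Let $\Adm$ be the set of isomorphism classes of
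admissible representations.

\begin{Thm}\label{Thm:main}
The set $\Adm$ is finite. If $q$ is not a root of unity, then $\He_q(W)$ has a smallest two-sided ideal $I$ of
finite codimension, and
$$\He_q(W)/I\cong\bigoplus_{V\in\Adm}\End(V).$$
\end{Thm}

So there are only finitely many irreducible finite dimensional $\He_q$-modules, of all dimensions together, and
there are no extensions between them. For comparison, write down (\ref{eq:adm}) for a finite Coxeter group, with
the projective space in place of $\D$. It becomes $\chi(C^2)=\chi(C)^2/\chi(1)$ for the central element
$C=\sum_{s\in S}c_ss$. This always holds by the Schur lemma, in agreement with the dimension $|W|$ in Losev's
theorem. In our setting the answer depends on the lattice. For the even unimodular lattice of signature $(2,10)$,
the harmonic polynomials of degree $2$ form an admissible representation and those of degree $3$ do not. For even
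unimodular lattices with $n\geqslant 34$ the set $\Adm$ is empty. See Subsection \ref{SS_example}.

Some modules were known before. For signature $(2,10)$, the space $\Omega^{reg}/W$ occurs in the deformation theory
of the singularity $E_{12}$, see \cite{Looijenga}, and Givental's twisted Picard-Lefschetz formulas \cite{Givental}
deform the reflection representation. In the opposite direction, Toledo \cite{Toledo} showed that the complement of
a smooth totally geodesic divisor in a compact type IV quotient can have a fundamental group that is not residually
finite. Theorem \ref{Thm:main} says nothing about roots of unity, and our proof gives no effective bound for
$\dim\He_q/I$.

The key point is that (\ref{eq:adm}) forces the ratio $\chi(st)/\chi(1)$ to stay away from $0$ for some rotation
$st$, because the mirrors have negative normal bundles. On the other hand, this ratio tends to $0$ as $\chi(1)$
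grows, by Margulis superrigidity and a theorem of Levit, Slutsky and Vigdorovich \cite{LSV}. The rest of the proof
compares $\He_q$-modules with solutions of (\ref{eq:adm}), and it adapts several known ideas. Deducing rigidity from
the vanishing of symmetric differentials follows Klingler \cite{Klingler} and He, Liu and Mok \cite{HLM}; the latter
prove a version of Lemma \ref{Lem:spectral} by a different method. Perturbation of parabolic weights is used
systematically by Mochizuki \cite{M2}. Moving local monodromy by a Galois action goes back to Grothendieck, and we
use it as in Esnault and Kerz \cite{EK}.

Section \ref{S_gen} collects what we need on modular varieties, on representations of $\Wt$ and on Higgs bundles.
Section \ref{S_proof} contains the proof of Theorem \ref{Thm:main} and the examples.

\section{Generalities}\label{S_gen}
All representations below are finite dimensional. We write $z$ for the central element of $B$ (and of $\Wt$) given
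by a loop in a $\C^\times$-orbit on $\Omega$.

\subsection{The modular variety and a surface in it}\label{SS_surface}
Set $X:=\D/W$. By \cite{BB}, modular forms of some weight $k$ embed $X$ into a projective space, and the boundary
of its closure has dimension at most $1$. The space $\Omega^{reg}/W$ is a smooth quasi-projective variety, so $B$ is
finitely presented. The complement of $\Omega^{reg}$ in $\Omega$ is the union of the mirrors and of a subset of
codimension at least $2$. An element of $W$ that fixes a divisor in $\D$ pointwise acts by a scalar on a hyperplane
in $L_\C$. Hence, up to sign, it is the identity or a reflection. So the ramification indices of
$\D\rightarrow X$ along divisors are $1$ or $2$.

Let $W'\subset W$ be a neat principal congruence subgroup, and set $Y:=\D/W'$, $\Gamma:=W/W'$. If the level is large,
then every mirror has smooth image in $Y$. Indeed, there are finitely many possible norms of primitive vectors
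$\alpha$ with $s_\alpha\in S$. If $w\in W'$ and the mirrors of $\alpha,w\alpha$ meet, then
$|(\alpha,w\alpha)|\leqslant|(\alpha,\alpha)|$, while $(\alpha,w\alpha)$ and $(\alpha,\alpha)$ are congruent modulo
the level. This forces $w\alpha=\alpha$.

Intersect $X$ with $n-2$ general hyperplanes, and let $\Sigma\subset Y$ be the preimage of the intersection. Since
$n\geqslant4$, this is a smooth connected projective surface with an action of $\Gamma$. It is transversal to all
intersections of mirrors. The mirrors cut out smooth curves $D_j\subset\Sigma$, any two of which meet transversally.
We write $s_j$ for a reflection corresponding to $D_j$ and set $c_j:=c_{s_j}$. The equation $(\alpha,\cdot)$ of a
mirror is a section of $\lambda^{-1}$, and so
\begin{equation}\label{eq:normal}
D_j^2=-\lambda\cdot D_j.
\end{equation}
After division by the common factor $k^{n-2}|\Gamma|$, the self-intersection $\lambda^2$ on $\Sigma$ becomes $v$, the
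sum of $\lambda\cdot D_j$ over all $s_j$ conjugate to $s$ becomes $v(s)$, and the number of triples $(i,j,p)$ with
$p\in D_i\cap D_j$ of type $(s,t)$ becomes $v(s,t)$.

Let $P\rightarrow\Sigma$ be the restriction of the $\C^\times$-bundle $\Omega/W'\rightarrow Y$. Let $P_j$ be the
preimage of $D_j$ and $P^\circ:=P\setminus\bigcup_jP_j$. By the Lefschetz theorem for quasi-finite maps
\cite[Part II, 1.2]{GM}, the inclusion $\Sigma\subset Y$ is $2$-connected, and it remains so after removing the
mirrors. Therefore
\begin{equation}\label{eq:Lefschetz}
\pi_1([P/\Gamma])=\Wt,\qquad \pi_1([P^\circ/\Gamma])=B.
\end{equation}

\subsection{Representations of $\Wt$}\label{SS_reps}
Set $W_0:=W\cap\operatorname{SO}(L)$ and let $\Lambda$ be the preimage of $W_0$ in $\operatorname{Spin}(L_\R)$.
This is a non-uniform arithmetic lattice in an almost simple group of real rank $2$. By Margulis superrigidity
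\cite[Chapter VIII]{Margulis}, any representation $\rho$ of $\Lambda$ agrees with an algebraic representation
$\sigma$ of $\operatorname{Spin}(L_\C)$ on a normal subgroup of finite index. That subgroup is Zariski dense, so
$\sigma(\gamma)^{-1}\rho(\gamma)$ commutes with the image of $\sigma$ for all $\gamma\in\Lambda$. It follows that
$\rho$ is semisimple. It also follows that an irreducible $\rho$ is the tensor product of an irreducible algebraic
representation and an irreducible representation with finite image. In particular, all representations of $W$
are semisimple.

\begin{Lem}\label{Lem:H1}
We have $H^1(\Wt,M)=0$ for every representation $M$. Hence all representations of $\Wt$ are semisimple, there are
finitely many of them in each dimension, and $\Wt$ has finite abelianization.
\end{Lem}
\begin{proof}
We may assume that $M$ is irreducible. If $z$ acts by a scalar different from $1$, then all cohomology vanishes.
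Otherwise, since $H^1(W,M)=0$, the group $H^1(\Wt,M)$ is the kernel of the map $M^W\rightarrow H^2(W,M)$ given by
the class of the central extension. This class is $\pm c_1(\lambda)$, which is nonzero in $H^2(W,\C)$ because
$\lambda$ is ample on $\Sigma$. So the kernel is zero. The finiteness in each dimension follows because all
conjugation orbits in the representation variety are open.
\end{proof}

Taking determinants, we see that $z$ acts on each irreducible representation by a root of unity.

\begin{Lem}\label{Lem:decay}
Let $s,t\in S$ be distinct reflections whose mirrors meet. Then $\chi_V(st)/\dim V\rightarrow0$ as
$\dim V\rightarrow\infty$, where $V$ runs over the irreducible representations of $\Wt$.
\end{Lem}
\begin{proof}
The element $st$ has finite order in $\Wt$. Let $g\in\Lambda$ lift its image in $W_0$. Then $g$ has finite order and
is not central. Fix $\epsilon>0$. We claim that only finitely many irreducible representations $U$ of $\Lambda$
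satisfy $|\chi_U(g)|>\epsilon\dim U$. It suffices to treat the two kinds of tensor factors separately.

For representations with finite image we use \cite[Theorem 1.1]{LSV}. It applies to an irreducible lattice in a
semisimple Lie group with finite center, real rank at least $2$ and a non-compact simple factor with property (T).
It says that any sequence of pairwise distinct characters, in particular of normalized characters of irreducible
unitary representations, tends to $0$ at every non-central element.

For the algebraic representation with highest weight $\mu$, put $g$ into a maximal torus, and let $\varrho$ be the
half-sum of positive roots. The Weyl character and dimension formulas give
$$\frac{|\chi_\mu(g)|}{\chi_\mu(1)}\leqslant \operatorname{const}\cdot\max_w
\prod_{\beta>0,\ \beta(g)\neq1}|\langle w(\mu+\varrho),\beta^\vee\rangle|^{-1},$$
where $w$ runs over the Weyl group. The pairings are nonzero integers. The roots with $\beta(g)\neq1$ span the weight
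space, because $\mathfrak{so}_{n+2}$ is simple and $g$ is not central. So the right hand side tends to $0$, and the
claim follows.

Now $\End(V)$ is a representation of $W$. The multiplicity of an irreducible $W_0$-module $U$ in it equals
$\dim\Hom_{\Wt}((\operatorname{Ind}_{W_0}^WU)\otimes V,V)$, which is at most $2\dim U$. Hence
$$|\chi_V(st)|^2=\tr(st,\End(V))\leqslant\epsilon(\dim V)^2+C_\epsilon$$
with $C_\epsilon$ independent of $V$.
\end{proof}

\subsection{Higgs bundles}\label{SS_Higgs}
We will use the following three results.

(H1) An irreducible local system on a smooth quasi-projective variety carries a tame pure imaginary pluri-harmonic
metric, \cite[Theorem 1.1]{M1}. Let $\theta$ be the resulting Higgs field. Near a general point of a boundary
divisor, the Higgs bundle extends to a vector bundle with a parabolic filtration by subbundles along the divisor, and
$\theta$ is logarithmic and preserves this filtration, \cite[Chapter 3]{M2}. Suppose that the local monodromy is
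semisimple with eigenvalues of modulus $1$. Then, by Simpson's description of the local data \cite{S2}, the steps of
the filtration correspond to the distinct eigenvalues, and the residue of $\theta$ acts by zero on the graded pieces.

(H2) If a harmonic bundle of rank $d$ on the unit disk has nilpotent Higgs field, then the associated harmonic map to
$\operatorname{GL}_d(\C)/\operatorname{U}_d$ is Lipschitz for the Poincar\'e metric, with a constant depending only on
$d$. This is the nilpotent case of the main estimate of \cite{S2}. It comes from the Ahlfors lemma and the inequality
$|[\theta,\theta^*]|\geqslant\operatorname{const}\cdot|\theta|^2$ for nilpotent matrices.

(H3) Let $\mathcal{S}$ be a smooth proper Deligne-Mumford stack of dimension $2$, and let $H$ be an ample class on
its coarse space. Irreducible local systems on $\mathcal{S}$ are in bijection with $H$-stable Higgs bundles satisfying
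$c_1\cdot H=0$ and $\ch_2=0$. Corresponding objects have the same underlying $C^\infty$-bundle. This is the theorem of
Corlette \cite{Corlette} and Simpson \cite{S1}; see \cite{S3} for stacks.

\section{Proof of the main theorem}\label{S_proof}
\subsection{Scheme of the proof}
The finiteness of $\Adm$ follows from Subsection \ref{SS_reps}. Indeed, the numbers $\chi(s)$ are real, so
(\ref{eq:adm}) implies
\begin{equation}\label{eq:ineq}
\sum_{(s,t)}c_sc_t\,v(s,t)\frac{\chi(st)}{\chi(1)}\geqslant\sum_sc_s^2\,v(s)>0.
\end{equation}
By Lemma \ref{Lem:decay} the dimensions of admissible representations are bounded, and Lemma \ref{Lem:H1} applies.

For a commutative ring $A$ with a distinguished unit $q$, let $\He_A$ denote the Hecke algebra over $A$. Let $K$ be
the algebraic closure of the field of rational functions $\C(q)$. The rest of the proof has four steps.
\begin{itemize}
\item[(I)] Every irreducible $\He_K$-module has a limit at $q=1$. This limit is irreducible and determines the
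module. All $\He_K$-modules are semisimple (Subsections \ref{SS_bounded} and \ref{SS_special}).
\item[(II)] The limit is admissible (Subsection \ref{SS_obstr}).
\item[(III)] Every admissible representation is such a limit (Subsection \ref{SS_deform}).
\item[(IV)] If $q\in\C^\times$ is not a root of unity, then it behaves like the generic parameter
(Subsection \ref{SS_Galois}).
\end{itemize}

\subsection{Boundedness of traces}\label{SS_bounded}
\begin{Lem}\label{Lem:spectral}
Let $a_i$, $i=1,\ldots,d$, be $W$-invariant holomorphic sections of $S^iT^*\D$. Suppose that, at each point of a dense
subset of $\D$, we have $u^d+a_1u^{d-1}+\ldots+a_d=\prod_j(u-\omega_j)$ for some covectors $\omega_j$. Then all $a_i$
are zero.
\end{Lem}
\begin{proof}
The space $L_\Q$ is isotropic, so it contains the sum of a hyperbolic plane and a positive line. The orthogonal
complement is negative definite of dimension $n-1$, so it represents more than one square class. Hence $L_\Q$ has an
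isotropic subspace of signature $(2,2)$ whose determinant is not a square. The corresponding subdomain of $\D$ is a
product of two upper half-planes, with coordinates $\tau_1,\tau_2$. Its stabilizer in $W$ acts through a group
commensurable with a Hilbert modular group. The function $a_i(\partial/\partial\tau_1)$ is a Hilbert modular form of
weight $(2i,0)$, and such forms vanish, \cite[I.4]{Freitag}.

The tangent space $\Hom(\C x,x^\perp/\C x)$ to $\D$ at $[x]$ carries a nondegenerate quadratic form, up to a scalar,
and $\partial/\partial\tau_1$ is isotropic. The identity component of $\operatorname{SO}(L_\R)$ acts transitively on
the isotropic tangent lines of $\D$. Its rational points are dense, and the previous paragraph applies to all rational
translates of our subspace. So the $a_i$ vanish on all isotropic vectors. Then so do the $\omega_j$. Since the
isotropic vectors span the tangent space, $\omega_j=0$.
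\end{proof}

\begin{Prop}\label{Prop:bounded}
Fix $b\in B$ and $d>0$. The numbers $\tr(b,M)$ are bounded when $M$ runs over the irreducible $d$-dimensional
$\He_q$-modules, for all $q$ such that $|q|=1$ and $q^{2c_s}\neq-1$ for all $s$.
\end{Prop}
\begin{proof}
Choose a dense Zariski open subset $U\subset X$ over which $\D\rightarrow X$ is unramified and
$\Omega/W\rightarrow X$ is a trivial bundle with fiber $\C^\times/(W\cap\{\pm1\})$. Fix a trivialization. Then $B$ is
generated by the image of $\pi_1(U)$ and by the central loop $\zeta$ in the fiber. Since $\Wt$ has finite
abelianization, the classes of the $T_s$ generate a subgroup of finite index in the abelianization of $B$. So the
determinant of $M$ is unitary, and $\zeta$ acts by a scalar of modulus $1$. Thus $M$ is an irreducible local system on
$U$, and we may assume that $b\in\pi_1(U)$.

Let $\theta$ be the Higgs field from (H1). We claim that the pullback of its characteristic polynomial extends
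holomorphically to $\D$. By the Hartogs theorem, it is enough to check this at a general point of each divisor
$E\subset\D$ lying over $X\setminus U$. Let $e\in\{1,2\}$ be the ramification index along $E$, and let $\gamma$ be a
loop in $U$ around the image of $E$. If $E=\D_s$ with $s\in S$, then $e=2$ and $\gamma$ is the product of $T_s$ and a
power of $\zeta$. Otherwise $\gamma^e$ is a power of $\zeta$. In both cases $\gamma$ acts semisimply on $M$, with at
most $e$ distinct eigenvalues, all of modulus $1$.

Take local coordinates $x,x_2,\ldots,x_n$ on $X$ such that the image of $E$ is $x=0$. If $\gamma$ has one eigenvalue,
then (H1) says that $\theta$ has no pole. If it has two, then $x=y^2$ for a coordinate $y$ on $\D$. By (H1), in a
suitable frame we have
$$\theta=\begin{pmatrix}x*&*\\x*&x*\end{pmatrix}\frac{dx}{x}
+\sum_{i\geqslant 2}\begin{pmatrix}*&*\\x*&*\end{pmatrix}dx_i,$$
where the stars denote holomorphic blocks. Conjugation by $\operatorname{diag}(y,1)$ multiplies the upper right blocks
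by $y$ and the lower left blocks by $y^{-1}$. The result is holomorphic in $y,x_2,\ldots,x_n$. This proves the claim.

Since $\theta\wedge\theta=0$, the characteristic polynomial splits into linear factors at each point of $U$. By Lemma
\ref{Lem:spectral}, $\theta$ is nilpotent. Choose a smooth hyperbolic curve $C\subset U$ such that
$\pi_1(C)\rightarrow\pi_1(U)$ is onto, and represent $b$ by a loop in $C$. Apply (H2) on the universal cover of $C$.
It bounds the norm of $b$, for the harmonic metric at the base point, in terms of $d$ and the length of the loop.
\end{proof}

\subsection{Specialization to $q=1$}\label{SS_special}
\begin{Lem}\label{Lem:lift}
Let $A$ be $\C[[t]]$ or $\C[t]/(t^m)$, and let $q\in1+tA$. Let $N,N'$ be $\He_A$-modules that are free of finite rank
over $A$. Then every $\Wt$-homomorphism $N/tN\rightarrow N'/tN'$ lifts to an $\He_A$-homomorphism.
\end{Lem}
\begin{proof}
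Suppose that an $A$-linear lift $f$ commutes with $\He_A$ modulo $t^i$, where $t^i\neq0$. Reducing $(af-fa)/t^i$
modulo $t$, we get a derivation of $\He_A/t\He_A=\C\Wt$ with values in $\Hom_\C(N/tN,N'/tN')$. It is inner by Lemma
\ref{Lem:H1}. So we can change $f$ by a multiple of $t^i$ to make it commute with $\He_A$ modulo $t^{i+1}$.
\end{proof}

Embed $K$ into $\bigcup_{m}\C((h^{1/m}))$ so that $q=e^h$. An irreducible $\He_K$-module $M$ is defined over the
function field of a curve that is finite over the $q$-line. Our embedding singles out a point of this curve over $q=1$,
with a local coordinate $t=h^{1/m}$. All but finitely many specializations of $M$ are irreducible, and the points with
$|q|=1$ accumulate at $t=0$. So, by Proposition \ref{Prop:bounded}, all traces $\tr(b,M)$ lie in $\C[[t]]$. Since $M$ is
absolutely irreducible, the nondegeneracy of the trace form shows that the $\C[[t]]$-span of the image of $B$ is
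finitely generated. Hence there is a $B$-stable $\C[[t]]$-lattice $N$. Set $M_1:=N/tN$. This is a semisimple
representation of $\Wt$, so it is determined by its character and does not depend on $N$.

\begin{Prop}\label{Prop:special}
The representation $M_1$ is irreducible and determines $M$ up to isomorphism. It extends to a module over
$\He_{\C[h]/(h^2)}$, where $q=1+h$, that is free over $\C[h]/(h^2)$. Every finite dimensional $\He_K$-module is
semisimple.
\end{Prop}
\begin{proof}
We have $\End(N)=\C[[t]]$. So Lemma \ref{Lem:lift} gives $\End_{\Wt}(M_1)=\C$, and $M_1$ is irreducible. By the same
lemma, an isomorphism $M_1\cong M_1'$ lifts to an isomorphism of lattices.

Modulo $t^m$ we have $q=1$, so the lemma gives $N/t^mN\cong M_1\otimes\C[t]/(t^m)$. Thus, in a suitable basis, $B$ acts
on $N/t^{m+1}N$ by matrices $\rho_0+t^m\rho_1$ with $\rho_0,\rho_1$ constant. Then $\rho_0+h\rho_1$ is the required
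first order deformation.

Finally, consider an extension of two irreducible $\He_K$-modules. After rescaling the off-diagonal block, it has a
lattice that splits modulo $t$. Lift the splitting by Lemma \ref{Lem:lift}. The composition of the lift with the
projection is the identity modulo $t$, hence is invertible. So the extension splits.
\end{proof}

\subsection{The obstruction class}\label{SS_obstr}
Let $V$ be an irreducible representation of $\Wt$ with character $\chi$. The representation $\End(V)$ of $W$ defines a
$\Gamma$-equivariant local system $\mathcal{E}$ of algebras on $\Sigma$. Along $D_j$, the action of the corresponding
reflection on $V$ is a flat section $\sigma_j$ of $\mathcal{E}$. Let $\iota_j:D_j\rightarrow\Sigma$ be the inclusion,
and set
$$\xi:=\sum_jc_j\,\iota_{j*}(\sigma_j)\in H^2(\Sigma,\mathcal{E}).$$
We identify $H^4(\Sigma,\C)$ with $\C$. Since the curves $D_j$ are smooth and pairwise transversal, we have
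\begin{equation}\label{eq:traces}
\begin{split}
\tr(\xi\lambda)&=\sum_jc_j\chi(s_j)\,\lambda\cdot D_j,\\
\tr(\xi^2)&=\sum_{i\neq j}\sum_{p\in D_i\cap D_j}c_ic_j\tr(\sigma_i(p)\sigma_j(p))+\chi(1)\sum_jc_j^2D_j^2.
\end{split}
\end{equation}
Set $\kappa:=\tr(\xi\lambda)/(\chi(1)\lambda^2)\in\Q$. By (\ref{eq:normal}) and the description of volumes in
Subsection \ref{SS_surface}, equation (\ref{eq:adm}) is equivalent to
\begin{equation}\label{eq:adm2}
\tr\big((\xi-\kappa\lambda)^2\big)=0.
\end{equation}

\begin{Prop}\label{Prop:obstr}
If $V$ has a first order deformation as in Proposition \ref{Prop:special}, then $V$ is admissible.
\end{Prop}
\begin{proof}
Write the deformation as $(1+hu)\rho_0$. Then $u$ is a $1$-cocycle on $B$ with values in $\End(V)$. Modulo $h^2$ the
Hecke relation reads $T_s^2=1+2c_shT_s$, so $u(T_s^2)=2c_s\rho_0(s)$. The element $T_s^2$ is a small loop around a
mirror in $\Omega$. So the class of $u$ in $H^1(P^\circ,\mathcal{E})$ has residue $2c_j\sigma_j$ along $P_j$. The
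intersections of the $P_j$ have real codimension $4$, and therefore we have an exact sequence
$$H^1(P^\circ,\mathcal{E})\rightarrow\bigoplus_jH^0(P_j,\mathcal{E})\rightarrow H^2(P,\mathcal{E}).$$
It shows that $\xi$ pulls back to zero on $P$. By the Gysin sequence of the $\C^\times$-bundle $P\rightarrow\Sigma$,
we get $\xi=a\lambda$ for some $a\in H^0(\Sigma,\mathcal{E})=\End(V)^{W'}$. Both $\xi$ and $\lambda$ are
$\Gamma$-invariant. So we can average $a$ over $\Gamma$ and assume that it lies in $\End(V)^W=\C$. Then $a=\kappa$, and
(\ref{eq:adm2}) follows.
\end{proof}

\subsection{Deforming admissible representations}\label{SS_deform}
\begin{Prop}\label{Prop:deform}
For every sufficiently large integer $N$, there is a primitive $2N$-th root of unity $q$ and pairwise non-isomorphic
irreducible $\He_q$-modules $V_N$, $V\in\Adm$, with $\dim V_N=\dim V$.
\end{Prop}
\begin{proof}
{\it Step 1: the stacks.} Blow up all points of $\Sigma$ that lie on at least two curves $D_j$. Let $Z'$ be the union
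of the strict transforms of the $D_j$, and let $Z''$ be the exceptional divisor. These are smooth $\Gamma$-stable
divisors that meet transversally. Fix an ample class $H=\lambda-\delta Z''$ with small rational $\delta>0$. Let
$\widehat{P}$ be the pullback of $P$ to the blow-up. For $m>0$ set
$$\mathcal{G}_m:=[\widehat{P}/(\Gamma\times\C^\times)],$$
where $\C^\times$ acts through the $m$-th power map. This is a smooth proper Deligne-Mumford stack carrying a line
bundle $\lambda^{1/m}$. By (\ref{eq:Lefschetz}), $\pi_1(\mathcal{G}_m)=\Wt/\langle z^m\rangle$.

Fix $m_0$ such that $z^{m_0}$ acts trivially on all $V\in\Adm$. Given $N$, choose a multiple $m$ of $m_0$ such that
$m\kappa/N\in\Z$ for all $V\in\Adm$. Let $\pi:\mathcal{S}\rightarrow\mathcal{G}_m$ be the stack obtained by extracting
$N$-th roots of $Z'$ and of $Z''$. It has divisors $R',R''$ with $NR'=\pi^*Z'$ and $NR''=\pi^*Z''$. Set $R:=R'+R''$.
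By (\ref{eq:Lefschetz}), $\pi_1(\mathcal{S})$ is a quotient of $B$.

{\it Step 2: the Higgs bundle.} Let $V\in\Adm$. By (H3) it gives a stable Higgs bundle $(E,\theta)$ on
$\mathcal{G}_{m_0}$, whose rational Chern classes vanish. We pull it back to $\mathcal{G}_m$. It comes from the stack
before the blow-up, and the reflections act on its fibers over the mirrors as elements of the stabilizers. Define an
endomorphism $A'$ of $E|_{Z'}$ as $c_js_j$ over $D_j$. Define an endomorphism $A''$ of $E|_{Z''}$ as $\sum c_ss$ over
the exceptional curve of a point $p$, where the sum is over the reflections whose mirrors pass through a lift of $p$.
This sum is central in the group algebra of the finite group generated by these reflections. So $A',A''$ are
diagonalizable with integer eigenvalues, and they commute on $Z'\cap Z''$. Their eigenbundles have degree $0$, being
$C^\infty$-isomorphic to flat bundles. The component of $\theta$ tangent to $Z'$ commutes with $A'$, and the component
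tangent to $Z''$ vanishes on $Z''$.

Locally, choose a holomorphic decomposition $E=\bigoplus_{a,b}E_{a,b}$ such that $A'=a$ on $E_{a,b}|_{Z'}$ and
$A''=b$ on $E_{a,b}|_{Z''}$. Set
$$E_N:=\bigoplus_{a,b}\pi^*E_{a,b}(aR'+bR'')\subset\pi^*E(*R).$$
Consider a block, between summands with different values of $a$, of the transition matrix between two such
decompositions. It vanishes on $Z'$, so its pullback vanishes to order $N$ on $R'$. The same block of $\pi^*\theta$
vanishes to order at least $N-1$ on $R'$. The same holds for $b$ and $R''$. So, for large $N$, the bundle $E_N$ is
globally well defined and $\theta$ is a holomorphic Higgs field on it. Set $F_N:=E_N\otimes\lambda^{-\kappa/N}$.

{\it Step 3: Chern classes.} We use the formula for the Chern character of a parabolic bundle, see \cite{IS}. Since the
Chern classes of $E$ and the degrees of the eigenbundles vanish, it gives
$$c_1(E_N)=\frac1N\tr(A'Z'+A''Z''),\qquad \ch_2(E_N)=\frac1{2N^2}\tr\big((A'Z'+A''Z'')^2\big).$$
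Here the traces are taken on each component and at each intersection point, as in (\ref{eq:traces}). The class
$\tr(A'Z'+A''Z'')$ is the pullback of $\tr\xi$. The second trace is the sum of $\chi(1)\sum_jc_j^2D_j^2$ and of the
contributions of the blown up points. The contribution of $p$ is
$$-\chi(1)\sum_{D_j\ni p}c_j^2+2\tr(A''^2)-\tr(A''^2)=\sum_{i\neq j}c_ic_j\tr(\sigma_i(p)\sigma_j(p)).$$
So the second trace is $\tr(\xi^2)$. It follows that $Nc_1(F_N)$ is the pullback of $\tr(\xi-\kappa\lambda)$. This class
is orthogonal to $\lambda$ and to $Z''$, hence to $H$. It also follows that $\ch_2(F_N)$ is proportional to
$\tr((\xi-\kappa\lambda)^2)$, which is zero by (\ref{eq:adm2}).

{\it Step 4: stability.} The degrees of subsheaves of $E$ lie in a discrete subgroup of $\R$ that does not depend on
$m$, because these subsheaves come from $\mathcal{G}_{m_0}$. So there is $\epsilon>0$ such that every proper nonzero
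saturated $\theta$-stable subsheaf $G\subset E$ has degree at most $-\epsilon$. A proper nonzero saturated
$\theta$-stable subsheaf of $E_N$ agrees with some $\pi^*G$ outside of $R$. It is then contained in $\pi^*G(CR)$, where
$C$ bounds the absolute values of the eigenvalues of $A',A''$. Hence the corresponding subsheaf of $F_N$ has degree at
most $-\epsilon+O(1/N)$. So $F_N$ is stable for large $N$, and (H3) gives an irreducible representation $V_N$ of $B$.

{\it Step 5: the Hecke relations.} Let $x$ be a local equation of a mirror in $\Omega$, on which $s$ acts by $-1$, and
let $y=x^{1/N}$. The image of $T_s$ in $\pi_1(\mathcal{S})$ is the element $y\mapsto e^{\pi\sqrt{-1}/N}y$ of the
stabilizer of a general point of $R'$. So it acts on $V_N$ as it does on the fiber of $F_N$. It acts trivially on the
fiber of $\lambda^{1/m}$. It acts on the fiber of $\mathcal{O}(R')$ by a primitive $2N$-th root of unity $q$, the same
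for all $s$. The part of $E$ where $s=\pm1$ has been twisted by $\pm c_sR'$. So $T_s$ is diagonalizable, with
eigenvalues among $q^{c_s}$ and $-q^{-c_s}$.

{\it Step 6: the modules are distinct.} The scalars by which $z$ acts on $V_N$ and on $V$ differ by
$\exp(\pm2\pi\sqrt{-1}\kappa/N)$, with a sign independent of $V$. So, for large $N$, an isomorphism
$V_N\cong\bar V_N$ forces $\kappa=\bar\kappa$, and then $E_N\cong\bar E_N$ as Higgs bundles. This gives a nonzero map
$\pi^*E\rightarrow\pi^*\bar E(2CR)$ compatible with the Higgs fields. For $N>2C$ we have
$\pi_*\mathcal{O}(2CR)=\mathcal{O}$, so the map descends to a nonzero map $E\rightarrow\bar E$. By stability it is an
isomorphism, and $V\cong\bar V$.
\end{proof}

Let $r_d$ be the number of admissible representations of dimension $d$. By the Chevalley theorem, the set of $q$ for
which $\He_q$ has at least $r_d$ non-isomorphic irreducible modules of dimension $d$ is constructible. It is infinite by
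Proposition \ref{Prop:deform}, so $\He_K$ has at least $r_d$ such modules. Together with Propositions
\ref{Prop:special} and \ref{Prop:obstr}, this shows that $M\mapsto M_1$ is a bijection from the set of irreducible
$\He_K$-modules onto $\Adm$.

\subsection{Non-generic parameters}\label{SS_Galois}
Choose a finitely generated subfield $F\subset\C$ over which the variety $\Omega/W$, its open subset $\Omega^{reg}/W$,
a base point, and the images of all mirrors are defined. The absolute Galois group of $F$ acts on the profinite
completion $\widehat{B}$ by continuous automorphisms. An element $g$ sends $T_s$ to a conjugate of $T_s^{\omega(g)}$,
where $\omega$ is the cyclotomic character; see, e.g., \cite[Section 2]{EK}. The image of $\omega$ is an open subgroup
of $\widehat{\Z}^\times$. Let $\iota$ be its index.

Let $O$ be the ring of integers in a finite extension of $\Q_\ell$. Suppose that
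$\rho:B\rightarrow\operatorname{GL}_d(O)$ satisfies the Hecke relations for some $q\in O^\times$ of infinite order. Then
$\rho$ extends continuously to $\widehat{B}$, and we can form the twist $\rho^g:=(\rho\circ g)|_B$. The operators
$\rho(T_s)$ are diagonalizable and $(-1)^{\omega(g)}=-1$. So $\rho^g$ satisfies the Hecke relations with parameter
$q^{\omega(g)}$. Since $B$ is dense in $\widehat{B}$, twisting does not change invariant subspaces or intertwining
operators over $\overline{\Q}_\ell$.

\begin{Prop}\label{Prop:Galois}
Suppose that $q\in\C^\times$ is not a root of unity. Then, for each $d$, all $d$-dimensional $\He_q$-modules are
semisimple, and there are exactly $r_d$ irreducible ones.
\end{Prop}
\begin{proof}
The conclusion holds over $K$, and it is a constructible condition on $q$ defined over $\Q$. So there is a nonzero
polynomial $f$ with integer coefficients such that the conclusion holds whenever $f(q)\neq0$, over any algebraically
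closed field of characteristic $0$. In particular, we may assume that $q$ is algebraic.

Suppose that $\He_q$ has a non-semisimple module of dimension $d$, or more than $r_d$ irreducible ones. Finitely many
modules witnessing this are defined over a finitely generated subring of $\C$ containing $q^{\pm1}$. Such a ring embeds
into $\Z_\ell$ for some $\ell$, \cite{Cassels}. Since $q$ has infinite order, $q^{\omega(g)}$ takes infinitely many
values. Twisting by an element $g$ with $f(q^{\omega(g)})\neq0$ gives a contradiction.

It remains to produce $r_d$ irreducible modules. Let $\mathsf{q}$ be a variable. After replacing $f$ by a nonzero
multiple, we may assume that the $r_d$ generic irreducible modules are given by matrices over a finite extension $A$ of
$\Z[\mathsf{q}^{\pm1},f(\mathsf{q})^{-1}]$. We may also assume that they remain absolutely irreducible and pairwise
non-isomorphic under every specialization of $A$ to a field of characteristic $0$.

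Take a large prime $\ell$ and embed $\Q(q)$ into $\overline{\Q}_\ell$. Then $q$ is a unit and $f$ is nonzero modulo
$\ell$. The order $e$ of the residue of $q$ tends to infinity with $\ell$, because $q$ is not a root of unity. The
residues of the elements $q^{\omega(g)}$ take at least $\varphi(e)/\iota$ values, where $\varphi$ is the Euler function.
So, for large $\ell$, we can find $g$ such that $f(q_1)$ is a unit, where $q_1:=q^{\omega(g)}$. The substitution
$\mathsf{q}\mapsto q_1$ then extends to a homomorphism from $A$ to the ring of integers of a finite extension of
$\Q_\ell$. We obtain $r_d$ integral irreducible modules with parameter $q_1$. Their twists by $g^{-1}$ are pairwise
non-isomorphic irreducible modules with parameter $q$. The number of such modules is the same over $\overline{\Q}_\ell$
as over $\C$.
\end{proof}

Now let $q$ be as in the proposition. Since $\Adm$ is finite, $\He_q$ has only finitely many irreducible finite
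dimensional modules. Let $I$ be the intersection of their annihilators. Then
$\He_q/I\cong\bigoplus_{V\in\Adm}\End(V)$. If $J$ is any two-sided ideal of finite codimension, then $\He_q/J$ is a
semisimple module, so $I\subset J$. Theorem \ref{Thm:main} is proved.

\subsection{Unimodular lattices}\label{SS_example}
Let $L$ be even and unimodular, so that $n\equiv2\bmod8$. Let $W$ be the full stabilizer of $\Omega$ and take $c=1$.
There is one class of reflections. There are two classes of pairs, $(s,t_3)$ and $(s,t_2)$, where $st_i$ has order $i$.
The degrees of Heegner divisors are Fourier coefficients of Eisenstein series, \cite{Kudla}. With $k=1+n/2$, this gives
$$\frac{v(s)}{v}=\frac{k}{|B_k|},\qquad \frac{v(s,t_3)}{v(s)}=|e_k(3)|,\qquad
\frac{v(s,t_2)}{v(s)}=\frac{|e_k(4)|}{2}.$$
Here $B_k$ is the Bernoulli number, and $e_k(m)$ is the coefficient of discriminant $-m$ in the Jacobi-Eisenstein series
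of weight $k$ and index $1$. By \cite[Section 2]{EZ}, for $m=3,4$ we have
$$|e_k(m)|=\frac{\pi^{k-1/2}\,m^{k-3/2}}{2^{k-2}\,\Gamma(k-\frac12)}\cdot
\frac{L\big(k-1,(\frac{-m}{\cdot})\big)}{\zeta(2k-2)}.$$

For $k\geqslant18$ this gives $|e_k(3)|+|e_k(4)|/2<1$, which is incompatible with (\ref{eq:ineq}). So, if
$n\geqslant34$ and $q$ is not a root of unity, then $\He_q$ has no nonzero finite dimensional modules.

For $n=10$, equation (\ref{eq:adm}) reads
$$88\chi(st_3)+165\chi(st_2)-\chi(1)=252\,\chi(s)^2/\chi(1).$$
The table shows some representations of $W$. Here $S^i_0$ is the space of harmonic polynomials of degree $i$.
$$\begin{array}{c|cccc|c}
V&\chi(1)&\chi(s)&\chi(st_3)&\chi(st_2)&\text{admissible}\\ \hline
\C&1&1&1&1&\text{yes}\\
L_\C&12&10&9&8&\text{yes}\\
\Lambda^2L_\C&66&44&36&26&\text{yes}\\
S^2_0&77&55&44&37&\text{yes}\\
S^3_0&352&220&157&128&\text{no}
\end{array}$$

\end{document}
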